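# A short proof of the Berry–Esseen bounds for the multivariate delta method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinelis and Molzon proved uniform and nonuniform Berry–Esseen bounds of optimal order for smooth functions of sums of independent random vectors in a Banach space of type 2. We give an elementary proof whose only outside input is the classical uniform Berry–Esseen theorem for real sums. We cut the sample in two. The half whose sum has the larger norm controls the nonlinear remainder, and the other half supplies anti-concentration. The resulting bounds are slightly stronger than the original ones. A version with three blocks treats summands that are not identically distributed.

## 1. Introduction

Let $\mathfrak X$ be a separable Banach space of type 2. Thus there is $D\ge1$ such that

$$
\mathbb E\Big\|\sum_i Y_i\Big\|^2\le D^2\sum_i\mathbb E\|Y_i\|^2 \tag{1}
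$$

for all independent centered random vectors $Y_i$ in $\mathfrak X$. In a Hilbert space, $D=1$. Let $f:\mathfrak X\to\mathbb R$ be a Borel function. Assume that, for a continuous linear functional $L$ and constants $M,\epsilon>0$,

$$
|f(x)-L(x)|\le \tfrac M2\|x\|^2\qquad\text{whenever }\|x\|\le\epsilon . \tag{2}
$$

Let $V,V_1,\dots,V_n$ be i.i.d. centered random vectors in $\mathfrak X$, with $v^2=\mathbb E\|V\|^2<\infty$ and $\sigma^2=\mathbb E L(V)^2>0$. Fix $p\in(2,3]$ and put

$$
\bar V=\frac1n\sum_{i=1}^nV_i,\qquad T=\frac{\sqrt n\,f(\bar V)}{\sigma},\qquad W=\frac{\sqrt n\,L(\bar V)}{\sigma},\qquad \rho=n^{1-p/2}.
$$

### The known theorem

The delta-method theorem of Pinelis and Molzon [13, Theorem 3.8] is the following. (Theorem numbers refer to the long arXiv version.) Suppose that $\mathbb E\|V\|^p<\infty$. Then $\sup_z|\mathbb P(T\le z)-\Phi(z)|\le C\rho$. Moreover, for any $\omega,\theta>0$ and all $0<z\le\omega\sqrt n/\sigma$,

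$$
|\mathbb P(T\le z)-\Phi(z)|\le C\Big(n\mathbb P(\|V\|>cz\sqrt n)+\frac{n\mathbb P(\|V\|>c\sqrt n)}{z^p}+\frac1{(z\sqrt n)^p}+\rho e^{-z/\theta}\Big). \tag{3}
$$

The constants $C,c>0$ do not depend on $n$ or $z$. Both bounds also hold with $\mathbb P(W\le z)$ in place of $\Phi(z)$.

The proof in [13] extends the uniform and exponentially weighted randomized concentration inequalities that Chen and Shao [4] obtained by Stein's method. It also uses:

- a Cramér tilt, with extremal estimates for Winsorized variables;
- real and vector Rosenthal inequalities, and exponential inequalities for vector sums;
- a second truncation when $p<3$;
- a refined nonuniform bound for linear statistics, proved separately by Stein's method [12].

Later general bounds for nonlinear statistics [1, 8, 14] also rest on Stein's method. The shortest earlier route to the uniform bound that I know combines such a bound with Rosenthal's inequality. I know of no earlier proof of (3) other than that of [13].

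### What is new

We prove the following statement.

**Theorem 1.**

(a) *If $\mathbb E|L(V)|^p<\infty$, then $|\mathbb P(T\le z)-\Phi(z)|\le C\rho$ for all real $z$.*

(b) *If $\mathbb E\|V\|^p<\infty$ and $\omega>0$, then for all $0<z\le\omega\sqrt n/\sigma$,*

$$
|\mathbb P(T\le z)-\Phi(z)|\le CR(z),\qquad R(z):=n\mathbb P(\|V\|>cz\sqrt n)+\frac1{(z\sqrt n)^p}+\rho e^{-cz^2}.
$$

*Both bounds also hold with $\mathbb P(W\le z)$ in place of $\Phi(z)$. The constants $C,c>0$ depend only on $p,D,\|L\|,M,\epsilon,\sigma,v$ and $\mathbb E|L(V)|^p$, and in (b) also on $\omega$ and $\mathbb E\|V\|^p$.*

Since $e^{-cz^2}\le e^{1/(4c\theta^2)}e^{-z/\theta}$, Theorem 1 contains the whole of the theorem quoted above. It also improves it in three ways:

- The second term of (3) disappears.
- The exponential factor becomes Gaussian.
- The uniform bound needs only two moments of $\|V\|$. Novak [10] had such a moment condition for a particular quadratic statistic.

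The main contribution is the proof, which is Section 2. It treats all $p\in(2,3]$ at once. It uses no Stein identity, leave-one-out estimate of the remainder, change of measure or Rosenthal inequality. The only result it quotes is the classical one, also used in [13].

**Berry–Esseen theorem** [11, Chapter V]. *If $Y_1,\dots,Y_k$ are i.i.d. real variables with mean $0$ and variance $1$, and $2<p\le3$, then*

$$
\sup_x\Big|\mathbb P\Big(k^{-1/2}\sum_iY_i\le x\Big)-\Phi(x)\Big|\le C_0\,k^{1-p/2}\,\mathbb E|Y_1|^p ,
$$

*where $C_0$ is an absolute constant.*

Sections 3 and 4 are complements and are not needed for Theorem 1. Section 3 shows that the argument gives small numerical constants in the uniform bound. Section 4 proves the non-i.i.d. bounds [13, Theorems 3.3 and 3.6], with different explicit constant factors. The inequalities for abstract nonlinear statistics in [13, Section 2] are bypassed, not reproved.

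Conditioning on part of a sample and using the rest for smoothing is an old device; see [2, 6]. Partitions into a bounded number of blocks also occur in the recent preprint [16]. The point here is that the triangle inequality bounds the *entire* remainder by a function of one of the two halves, so no interaction between the halves has to be estimated.

## 2. Proof of Theorem 1

Divide $f$ and $L$ by $\sigma$, and then multiply the norm by $\|L\|$. This lets us assume $\sigma=\|L\|=1$. It rescales $M,\epsilon,\omega$ and the moments, and leaves $D$ unchanged. The constants $C,c$ may change from line to line; note that decreasing $c$ increases $R(z)$. The case $n=1$ is trivial, so let $n\ge2$.

Put $X_i=V_i/\sqrt n$ and $\xi_i=L(X_i)$. Let $\zeta_1,\dots,\zeta_n$ be independent $N(0,1/n)$ variables, independent of the sample. For $I\subset\{1,\dots,n\}$, write

$$
S_I=\sum_{i\in I}X_i,\qquad W_I=\sum_{i\in I}\xi_i,\qquad Z_I=\sum_{i\in I}\zeta_i .
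$$

We omit the subscript when $I=\{1,\dots,n\}$. We have $|W_I|\le\|S_I\|$ and $\mathbb E\|S_I\|^2\le D^2v^2$.

Split the indices into two *halves* $A$ and $B$, of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Each half $H$ has at least $n/3$ elements, so the Berry–Esseen theorem gives

$$
\sup_x|\mathbb P(W_H\le x)-\mathbb P(Z_H\le x)|\le C\rho . \tag{4}
$$

The density of $Z_H$ is less than $1$. Hence, for every interval $J$,

$$
\mathbb P(W_H\in J)\le |J|+C\rho. \tag{5}
$$

### 2.1. The halving lemma and the uniform bound

Fix $z$, and let $\mathcal E$ be the event that exactly one of $T\le z$ and $W\le z$ holds. Then

$$
|\mathbb P(T\le z)-\mathbb P(W\le z)|\le\mathbb P(\mathcal E).
$$

On $\mathcal E$ we have $|W-z|\le|T-W|$. Put $a=M/(2\sqrt n)$. By (2),

$$
\text{on }\mathcal E,\qquad \|S\|>\epsilon\sqrt n\quad\text{or}\quad |W-z|\le a\|S\|^2. \tag{6}
$$

For each half $H$, let $\mathcal E_H=\mathcal E\cap\{\|S\|\le2\|S_H\|\}$. By the triangle inequality, $\mathcal E=\mathcal E_A\cup\mathcal E_B$.

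**Lemma 1.** *For $H=A,B$,*

$$
\mathbb P(\mathcal E_H\mid X_i,\ i\in H)\le C\rho\,(1+\|S_H\|^2).
$$

*Proof.* Fix the $X_i$ with $i\in H$, and let $H'$ be the other half. By (6), on $\mathcal E_H$ either $2\|S_H\|>\epsilon\sqrt n$, or $W_{H'}$ lies in the fixed interval with center $z-W_H$ and length $8a\|S_H\|^2$. By independence and (5), the conditional probability is at most

$$
\frac{4\|S_H\|^2}{\epsilon^2n}+8a\|S_H\|^2+C\rho .
$$

Finally, $n^{-1}\le n^{-1/2}\le\rho$. ∎

Taking expectations gives $\mathbb P(\mathcal E)\le C\rho$. Together with the Berry–Esseen theorem for $W$, **this proves (a).**

For $z$ below any fixed constant, (b) follows from (a), because $R(z)\ge\rho e^{-cz^2}$. From now on we assume $\mathbb E\|V\|^p<\infty$ and may take $z$ large.

### 2.2. A standard tail estimate

The next lemma is an inequality of Fuk–Nagaev type [7]. For completeness we prove it, using Yurinskii's martingale [17].

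**Lemma 2.** *Let $b=(p-2)/60$. For $I\subset\{1,\dots,n\}$ and $x\ge1$, let*

$$
G_I(x)=\{\|S_I\|\ge x,\ \ \|X_i\|\le bx\text{ for all }i\in I\}.
$$

*Then*

$$
\mathbb P(G_I(x))\le\mathbb E\big[\|S_I\|^2;\,G_I(x)\big]\le C\big(e^{-cx^2}+(x\sqrt n)^{-p}\big).
$$

*Proof.* The first inequality is clear. For the second it suffices to show that

$$
\mathbb P(G_I(x))\le C\big(e^{-cx^2}+(x\sqrt n)^{-5}\big)\qquad(x\ge1). \tag{7}
$$

Indeed, the expectation is at most $\sum_{k\ge0}4^{k+1}x^2\,\mathbb P(G_I(2^kx))$, and $x^2(x\sqrt n)^{-5}\le(x\sqrt n)^{-p}$.

Let $Y_i=X_i\mathbf 1\{\|X_i\|\le bx\}$ and $N=\|\sum_{i\in I}Y_i\|$. Then $G_I(x)\subset\{N\ge x\}$, and

$$
\mathbb EN\le\mathbb E\|S_I\|+\sum_{i\in I}\mathbb E\|X_i-Y_i\|\le Dv+v^2/b .
$$

Since (7) is trivial for bounded $x$, we may assume $\mathbb EN\le x/2$.

Reveal the $Y_i$ one at a time, and write $N-\mathbb EN=\sum_i d_i$ as a sum of martingale differences. Subtracting $\|\sum_{j\in I\setminus\{i\}}Y_j\|$ from $N$ does not change $d_i$, and leaves a variable of modulus at most $\|Y_i\|$. Therefore

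$$
|d_i|\le r_i:=\|Y_i\|+\mathbb E\|Y_i\|\le2bx .
$$

Each $r_i$ is independent of the past. Also, $\sum_i\mathbb Er_i^2\le4v^2$ and $\sum_i\mathbb Er_i^p\le C\rho$. Use $e^u\le1+u+u^2+|u|^pe^{|u|}$ and condition successively. For $t\ge0$ this gives

$$
\mathbb Ee^{t(N-\mathbb EN)}\le\exp\big(4v^2t^2+C\rho\, t^pe^{2tbx}\big)\le\exp\big(4v^2t^2+C\rho\, x^{-p}e^{3tbx}\big).
$$

Choose

$$
t=\min\Big\{\frac{x}{16v^2},\ \frac{\log(x^p/\rho)}{3bx}\Big\}.
$$

The last exponent is then at most $tx/4+C$. By Markov's inequality,

$$
\mathbb P(N\ge x)\le Ce^{-tx/4}\le C\big(e^{-x^2/(64v^2)}+(\rho x^{-p})^{5/(p-2)}\big).
$$

Since $\rho x^{-p}\le(x\sqrt n)^{-(p-2)}$, this proves (7). ∎

### 2.3. The nonuniform comparison of $T$ with $W$

Let $0<z\le\omega\sqrt n$. By (6), on $\mathcal E$ one of two things happens. Either $\|S\|>\epsilon\sqrt n\ge\epsilon z/\omega$, or $\|S\|\le\epsilon\sqrt n$ and

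$$
z\le W+a\|S\|^2\le(1+M\epsilon/2)\|S\|.
$$

Hence on $\mathcal E_H$ we have $\|S_H\|\ge\kappa z$, where $\kappa=\frac12\min\{\epsilon/\omega,(1+M\epsilon/2)^{-1}\}$. Thus, on $\mathcal E_H$, either some $\|X_i\|$ exceeds $b\kappa z$, or $G_H(\kappa z)$ occurs.

The event $G_H(\kappa z)$ depends only on the half $H$. For $z\ge1/\kappa$, Lemmas 1 and 2 therefore give

$$
\mathbb P(\mathcal E_H)\le n\mathbb P(\|X_1\|>b\kappa z)+C\rho\,\mathbb E\big[1+\|S_H\|^2;\,G_H(\kappa z)\big]\le CR(z).
$$

Summing over $H=A,B$ **proves (b) with $\mathbb P(W\le z)$ in place of $\Phi(z)$.**

### 2.4. The nonuniform comparison of $W$ with $Z$

It remains to show that $|\mathbb P(W>z)-\mathbb P(Z>z)|\le CR(z)$ for $z\ge16$. This concerns only real sums. Bounds of this kind go back to Michel [9], and [13] quotes one from [12]. We instead derive it from (4), using the two halves and Lindeberg's replacement argument.

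Let $U=W_I+Z_J$, for any index sets $I,J$. By Lemma 2 and the Gaussian tail bound,

$$
\rho\,\mathbb P(U>z/8)\le\rho\,\mathbb P(\|S_I\|\ge z/16)+\rho e^{-z^2/512}\le CR(z). \tag{8}
$$

Choose a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,z/4]$ and $1$ on $[z/2,\infty)$, with its first three derivatives bounded by an absolute constant. If $x+y>z$, then $\chi(x)=1$ or $\chi(y)=1$. Therefore

$$
\mathbf 1\{x+y>z\}=F(x,y)+F(y,x),\qquad F(x,y):=\chi(x)\big(1-\tfrac12\chi(y)\big)\mathbf 1\{x+y>z\}.
$$

It suffices to compare $\mathbb EF(W_A,W_B)$ with $\mathbb EF(Z_A,Z_B)$, since the same argument applies with $A$ and $B$ exchanged.

*Replacing $W_B$.* The function $F(x,\cdot)$ has total variation at most $2\chi(x)$. By (4), integration by parts and (8),

$$
|\mathbb EF(W_A,W_B)-\mathbb EF(W_A,Z_B)|\le C\rho\,\mathbb P(W_A>z/4)\le CR(z).
$$

*Replacing $W_A$.* Let $\varphi_B$ be the density of $Z_B$, and put

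$$
g(x)=\mathbb EF(x,Z_B)=\chi(x)\int_{z-x}^\infty\big(1-\tfrac12\chi(y)\big)\varphi_B(y)\,dy .
$$

Then $0\le g\le1$, $g$ vanishes on $(-\infty,z/4]$, and $|g''|,|g'''|\le C$. Consequently,

$$
\big|g(u+h)-g(u)-hg'(u)-\tfrac12h^2g''(u)\big|\le C|h|^p\,\mathbf 1\{u>z/8\}+\mathbf 1\{h>z/8\}. \tag{9}
$$

For $u>z/8$, this follows from Taylor's formula and $\min(h^2,|h|^3)\le|h|^p$. For $u\le z/8$, the left side is just $g(u+h)$.

Now replace $\xi_i$ by $\zeta_i$ in $\mathbb Eg(W_A)$, one index $i\in A$ at a time. At each step the sum of the other terms has the form $U=W_I+Z_J$ and is independent of $(\xi_i,\zeta_i)$. The first two moments of $\xi_i$ and $\zeta_i$ agree, so (9) gives

$$
|\mathbb Eg(W_A)-\mathbb Eg(Z_A)|\le C\rho\max_U\mathbb P(U>z/8)+n\mathbb P(\xi_1>z/8)+n\mathbb P(\zeta_1>z/8).
$$

The first term is at most $CR(z)$ by (8). The second is at most $n\mathbb P(\|V\|>z\sqrt n/8)$. The third is at most $Cn(z\sqrt n)^{-5}\le C(z\sqrt n)^{-p}$. **This completes the proof of Theorem 1.** ∎

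## 3. Numerical constants

For $p=3$, one may take $C_0=0.4748$ in the Berry–Esseen theorem (Shevtsova [15]). We return to the notation of Section 1.

**Corollary.** *Let $\beta=\mathbb E|L(V)|^3/\sigma^3$. Then*

$$
\sup_z|\mathbb P(T\le z)-\Phi(z)|\le\frac{3.3\,\beta+1.2\,MD^2v^2/\sigma}{\sqrt n}+\frac{D^2v^2}{\epsilon^2n}. \tag{10}
$$

*Proof.* The bound is invariant under the normalization of Section 2. Since $\beta\ge1$, it is trivial for $n\le10$. For $n\ge11$, each half has at least $n/2.2$ elements.

By (2),

$$
\mathbb P(T\le z)-\mathbb P(W\le z)\le\mathbb P(\|S\|>\epsilon\sqrt n)+\sum_{H=A,B}\mathbb P\big(z\le W\le z+4a\|S_H\|^2\big).
$$

The opposite difference has the same bound with intervals to the left of $z$. The first term is at most $D^2v^2/(\epsilon^2n)$. Condition on $H$ as in Lemma 1, and use $\mathbb E\|S_A\|^2+\mathbb E\|S_B\|^2\le D^2v^2$. The sum is then at most

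$$
\sqrt{2.2}\,\Big(\frac{4aD^2v^2}{\sqrt{2\pi}}+\frac{4C_0\beta}{\sqrt n}\Big).
$$

Adding $C_0\beta/\sqrt n$ for the comparison of $W$ with $Z$ gives (10). ∎

**Example: Pearson's coefficient.** Let $r_n$ be the sample correlation of $n$ independent copies of a pair $(Y,Y')$ of standardized, uncorrelated variables. Put $m=\mathbb E(Y^6+Y'^6)$, and assume $\sigma^2=\mathbb E(YY')^2>0$. We claim that

$$
\sup_z\big|\mathbb P(\sqrt n\,r_n/\sigma\le z)-\Phi(z)\big|\le\frac{3.4\,m\,(1+\sigma^{-3})}{\sqrt n}. \tag{11}
$$

In [13] this is proved with $3.61$ in place of $3.4$, using computer algebra.

Take $V=(Y,Y',Y^2-1,Y'^2-1,YY')$ in Euclidean $\mathbb R^5$. Then $r_n=f(\bar V)$, where

$$
f(x)=(x_5-x_1x_2)h,\qquad h=\big((1+u_1)(1+u_2)\big)^{-1/2},\qquad u_j=x_{j+2}-x_j^2 .
$$

We set $r_n$ and $f$ equal to $0$ where they are undefined. For $\|x\|\le\frac14$ we have $u_j\ge-\frac14$, so $h\le\frac43$. The arithmetic–geometric mean inequality gives

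$$
1-\frac{u_1+u_2}2\le h\le\frac12\Big(\frac1{1+u_1}+\frac1{1+u_2}\Big),
$$

so $|h-1|\le\frac23(|u_1|+|u_2|)$. Hence

$$
|f(x)-x_5|\le\tfrac43|x_1x_2|+\tfrac23|x_5|\big(|x_3|+|x_4|+x_1^2+x_2^2\big)\le\tfrac56\|x\|^2 .
$$

Thus (2) holds with $\epsilon=\frac14$ and $M=\frac53$. Also $m\ge2$, $1\le\beta\le m/(2\sigma^3)$, and $v^2=\mathbb E(Y^4+Y'^4)+\sigma^2\le\frac32m$. So the right side of (10) is at most

$$
\frac m{\sqrt n}\Big(\frac{1.65}{\sigma^3}+\frac3\sigma+\frac{24}{\sqrt n}\Big).
$$

Since $m(1+\sigma^{-3})\ge4$, inequality (11) is trivial unless $\sqrt n>13.6$. In that case $24/\sqrt n<1.77$. The arithmetic–geometric mean inequality gives $3/\sigma\le1.69\,\sigma^{-3}+2/1.3$, and (11) follows.

## 4. Summands that are not identically distributed

We reset the notation. Let $X_1,\dots,X_n$ be independent centered vectors in $\mathfrak X$, with sum $S$. Assume $s^2=\sum_i\mathbb E\|X_i\|^2<\infty$ and $\sigma^2=\mathbb EL(S)^2>0$. Put

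$$
T=\frac{f(S)}\sigma,\qquad \xi_i=\frac{L(X_i)}\sigma,\qquad W=\sum_i\xi_i,\qquad a=\frac M{2\sigma},\qquad \alpha=aD^2s^2 .
$$

As in [13], let $c_*\in(0,1)$ and $\delta>0$ satisfy

$$
\sum_im_i\ge c_*,\qquad\text{where }m_i=\mathbb E|\xi_i|\min(\delta,|\xi_i|).
$$

**Theorem 2.**

(a) *For all real $z$,*

$$
|\mathbb P(T>z)-\mathbb P(W>z)|\le\mathbb P(\|S\|>\epsilon)+\frac{36\alpha+24\delta}{c_*}.
$$

(b) *Let $\theta,w,\pi_1,\pi_2,\pi_3>0$, with $\pi_1+\pi_2+\pi_3=1$. For $0<z\le a\epsilon^2/\pi_1$,*

$$
|\mathbb P(T>z)-\mathbb P(W>z)|\le\mathbb P(a\|S\|^2>\pi_1z)+\gamma_z+\frac{K(\alpha+\delta)}{c_*}\,e^{-(1-\pi_1)z/\theta}.
$$

*Here*

$$
\gamma_z=\sum_i\mathbb P(\xi_i>\pi_2z)+\sum_i\mathbb P(W-\xi_i\ge\pi_3z)\,\mathbb P(\xi_i>w),
$$

*and $K$, given explicitly below, depends only on $\theta$ and $w$.*

This gives [13, Theorems 3.3 and 3.6] on the same range of $z$, up to the constant factors multiplying $\delta$ and the moment terms. The probability terms are no larger than those in [13]. The quantity $\alpha$ is at most the moment expression $\mathfrak u$ of [13] times a constant depending only on $\mathfrak X$. No moment of $\|X_i\|$ beyond the second is needed. The numerical factors are not optimized, and we do not claim that they improve on those of [13].

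We use three blocks. One controls the norm, one accounts for the large value of $W$, and at least one is left over for anti-concentration.

**Lemma 3.** *The indices can be partitioned into sets $I_1,I_2,I_3$, possibly empty, whose sums $W_k=\sum_{i\in I_k}\xi_i$ satisfy*

$$
\mathbb P(|W_k-u|\le h)\le\frac{4(h+2\delta)}{c_*}\qquad(u\in\mathbb R,\ h\ge0).
$$

*Proof.* If $\delta>c_*/8$, any partition works. Otherwise each $m_i\le\delta\le c_*/8$. Fill $I_1$, and then $I_2$, until the sum of its $m_i$ first reaches $c_*/4$. Each of these two sums is at most $3c_*/8$, so all three blocks have $\sum_{i\in I_k}m_i\ge c_*/4$.

We now use the usual argument for a fixed interval [3, 5]. Let $g(x)$ be $x-u$ clipped to $[-h-\delta,h+\delta]$, and let $Q=\sum_{i\in I_k}|\xi_i|\min(\delta,|\xi_i|)$. Then $\mathbb EQ\ge c_*/4$ and $\operatorname{Var}Q\le\delta^2$.

Each product $\xi_i(g(W_k)-g(W_k-\xi_i))$ is nonnegative. When $|W_k-u|\le h$, it is at least $|\xi_i|\min(\delta,|\xi_i|)$. Since $\mathbb E|W_k|\le1$,

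$$
\begin{aligned}
h+\delta\ge\mathbb EW_kg(W_k)&=\sum_{i\in I_k}\mathbb E\,\xi_i\big(g(W_k)-g(W_k-\xi_i)\big)\\
&\ge\mathbb E\big[Q;\,|W_k-u|\le h\big]\ \ge\ \frac{c_*}4\,\mathbb P(|W_k-u|\le h)-\delta .\qquad∎
\end{aligned}
$$

*Proof of Theorem 2.* Let $S_j=\sum_{i\in I_j}X_i$ and $s_j^2=\sum_{i\in I_j}\mathbb E\|X_i\|^2$. Define $\mathcal E$ as in Section 2.1. On $\mathcal E\cap\{\|S\|\le\epsilon\}$,

$$
|W-z|\le a\|S\|^2\le9a\max_j\|S_j\|^2 . \tag{12}
$$

(a) For each $j$, apply Lemma 3 to a block other than $I_j$, conditionally on the other two blocks. This gives

$$
\mathbb P\big(|W-z|\le9a\|S_j\|^2\big)\le\frac4{c_*}\big(9aD^2s_j^2+2\delta\big).
$$

Now sum over $j$.

(b) On $\mathcal E\cap\{a\|S\|^2\le\pi_1z\}$ we have $\|S\|\le\epsilon$. So (12) holds, and $W\ge t:=(1-\pi_1)z$. If also $\xi_i>w$ for some $i$, then for that $i$ either $\xi_i>\pi_2z$ or $W-\xi_i\ge\pi_3z$. By independence, this part of the event has probability at most $\gamma_z$.

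On the remaining part, all $\xi_i\le w$. Hence there are $j,k\in\{1,2,3\}$ with

$$
|W-z|\le9a\|S_j\|^2,\qquad \bar W_k:=\sum_{i\in I_k}\min(\xi_i,w)\ge t/3 .
$$

For each pair $(j,k)$, apply Lemma 3 conditionally to a block other than $I_j$ and $I_k$. With $\lambda=3/\theta$, the remaining part has probability at most

$$
\frac4{c_*}\,e^{-t/\theta}\sum_{j,k=1}^3\mathbb E\big[(9a\|S_j\|^2+2\delta)\,e^{\lambda\bar W_k}\big]. \tag{13}
$$

To bound these expectations, fix $k$. Put $Y_i=e^{\lambda\min(\xi_i,w)}$ for $i\in I_k$, and $Y_i=1$ otherwise. Jensen's inequality and Taylor's formula give

$$
e^{-\lambda}\le\mathbb EY_i\le1+\tfrac12\lambda^2e^{\lambda w}\,\mathbb E\xi_i^2,\qquad |Y_i-1|\le\lambda e^{\lambda w}|\xi_i| .
$$

In particular, $\mathbb Ee^{\lambda\bar W_k}\le\Lambda:=\exp(\lambda^2e^{\lambda w}/2)$.

Let $\hat{\mathbb E}$ denote expectation under the probability density $\prod_i(Y_i/\mathbb EY_i)$, under which the $X_i$ remain independent. With $\Gamma=e^{\lambda(w+1)}$,

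$$
\hat{\mathbb E}\|X_i\|^2\le\Gamma\,\mathbb E\|X_i\|^2,\qquad
\|\hat{\mathbb E}X_i\|=\frac{\|\mathbb EX_i(Y_i-1)\|}{\mathbb EY_i}\le\lambda\Gamma\,\mathbb E\|X_i\||\xi_i| .
$$

Apply (1) to the vectors $X_i-\hat{\mathbb E}X_i$, and the Cauchy–Schwarz inequality to the sum of the means. This yields

$$
\big(\hat{\mathbb E}\|S_j\|^2\big)^{1/2}\le2D\sqrt\Gamma\,s_j+\lambda\Gamma s_j\le(2+\lambda)\Gamma Ds_j .
$$

The sum in (13) is therefore at most $\Lambda\big(27(2+\lambda)^2\Gamma^2\alpha+18\delta\big)$. This proves (b) with $K=108(2+\lambda)^2\Gamma^2\Lambda$. ∎

## References

1. Z.-J. Cai, J.-C. Yang and Z.-S. Zhang, *Improved Berry–Esseen bounds for multivariate nonlinear statistics in convex distance*, arXiv:2610.10022 (2026).
2. H. Callaert and P. Janssen, *The Berry–Esseen theorem for U-statistics*, Ann. Statist. 6 (1978), 417–421.
3. L. H. Y. Chen and Q.-M. Shao, *A non-uniform Berry–Esseen bound via Stein's method*, Probab. Theory Related Fields 120 (2001), 236–254.
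4. L. H. Y. Chen and Q.-M. Shao, *Normal approximation for nonlinear statistics using a concentration inequality approach*, Bernoulli 13 (2007), 581–599.
5. L. H. Y. Chen, L. Goldstein and Q.-M. Shao, *Normal Approximation by Stein's Method*, Springer, 2011, Chapter 3.
6. K. O. Friedrich, *A Berry–Esseen bound for functions of independent random variables*, Ann. Statist. 17 (1989), 170–183.
7. D. Kh. Fuk and S. V. Nagaev, *Probability inequalities for sums of independent random variables*, Theory Probab. Appl. 16 (1971), 643–660.
8. D. Leung, Q.-M. Shao and L. Zhang, *Another look at Stein's method for Studentized nonlinear statistics with an application to U-statistics*, arXiv:2301.02098.
9. R. Michel, *Nonuniform central limit bounds with applications to probabilities of deviations*, Ann. Probab. 4 (1976), 102–106.
10. S. Y. Novak, *On self-normalized sums and Student's statistic*, Theory Probab. Appl. 49 (2005), 336–344.
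11. V. V. Petrov, *Sums of Independent Random Variables*, Springer, 1975.
12. I. Pinelis, *Improved nonuniform Berry–Esseen-type bounds*, arXiv:1109.0741.
13. I. Pinelis and R. Molzon, *Optimal-order bounds on the rate of convergence to normality in the multivariate delta method*, Electron. J. Stat. 10 (2016), 1001–1063; long version, arXiv:0906.0177.
14. Q.-M. Shao and Z.-S. Zhang, *Berry–Esseen bounds for multivariate nonlinear statistics with applications to M-estimators and stochastic gradient descent algorithms*, Bernoulli 28 (2022), 1548–1576.
15. I. Shevtsova, *On the absolute constants in the Berry–Esseen type inequalities for identically distributed summands*, arXiv:1111.6554.
16. *Uniform and nonuniform Berry–Esseen bounds for Studentized sums and U-statistics under weak dependence*, preprint, arXiv:2612.09246 (2026).
17. V. V. Yurinskii, *Exponential bounds for large deviations*, Theory Probab. Appl. 19 (1974), 154–155.
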